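\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\B{\mathbb B}\def\D{\mathbb D}
\def\d{\,\mathrm d}\def\ii{\mathrm i}\def\eps{\varepsilon}
\def\q{\mathfrak q}\def\qb{\bar{\mathfrak q}}\def\fb{\mathfrak b}
\def\1{\mathbf 1}\def\LB{L^r-\B^\beta_{p,q}}

\title{\textbf{Sharp weak error on the densities for the Euler scheme of
stable and Brownian SDEs with Besov drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the formal SDE $\mathrm dX_t=b(t,X_t)\d t+\mathrm dZ_t$ in $\R^d$, with $Z$
isotropic $\alpha$-stable, $\alpha\in(1,2]$, and $b\in L^r([0,T],\B^\beta_{p,q})$,
$\beta<0$. Set $\gamma_*:=\alpha-1+\beta-\max(-\beta,\,d/p+\alpha/r)$. We prove that, for
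the Euler scheme of Fitoussi, Issoglio and Menozzi, the worst-case error on the densities
over a ball of drifts is exactly of order $h^{\gamma_*/\alpha}$ if $\gamma_*>0$, and does
not tend to zero if $\gamma_*\le0$. This raises the known exponent, removes the
$\eps$-loss, enlarges the range of parameters and includes the Brownian case. For
Lipschitz test functions, $\gamma_*>0$ and $p\ge2$, the exact order is
$h^{(\alpha-1+2\beta)/\alpha}$.
\end{abstract}

\section{Introduction}
Let $T>0$, $\alpha\in(1,2]$, and let $Z$ be the L\'evy process in $\R^d$ with
$\E e^{\ii\xi\cdot Z_t}=e^{-t|\xi|^\alpha}$. We determine the order of weak convergence of
an Euler scheme for the \emph{formal} SDE
\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\d s+Z_t,\qquad
b\in L^r\big([0,T],\B^\beta_{p,q}(\R^d,\R^d)\big),
\end{equation}
where $\beta<0$ and $p,q,r\in[1,\infty]$. Put
\[
\nu:=\frac dp+\frac\alpha r,\qquad \gamma:=\alpha-1+2\beta-\nu .
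\]
For $\alpha<2$ and $\gamma>0$, Fitoussi, Issoglio and Menozzi \cite{FIM25} bounded the
error on the densities by $C_\eps h^{(\gamma-\eps)/\alpha}$ times the stable heat kernel,
for every $\eps>0$. Their exponent adds up two losses, one due to scaling and one due to
the product of $b$ with the gradient of the solution of the Kolmogorov equation. We show
that only the larger loss has to be paid. The relevant quantities are
\begin{equation}\label{gaps}
\gamma_1:=\alpha-1+\beta-\nu,\qquad \gamma_2:=\alpha-1+2\beta,\qquad
\gamma_*:=\gamma_1\wedge\gamma_2=\gamma+\min(-\beta,\nu).
\end{equation}

\subsection{Definition of the scheme and of the solution}
Let $p_\alpha(t,\cdot)$ be the density of $Z_t$, $(P_t)$ the semigroup of $Z$ and
$\mathcal L$ its generator. For a step $h\in(0,T]$ and $t_k:=kh$, the scheme of
\cite{FIM25}, which is modelled on the dynamics found in \cite{DD16,CdRM22}, is given by
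$X^h_0=x$ and, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{scheme}
X^h_t=X^h_{t_k}+\fb(t_k,X^h_{t_k},t-t_k)+Z_t-Z_{t_k},\qquad
\fb(s,z,\tau):=\int_s^{s+\tau}P_{v-s}b(v)(z)\d v .
\end{equation}
Its transition density is denoted by $\Gamma^h(t_k,x,t,y)$.

Call a drift \emph{regular} if it is measurable, smooth in space, and bounded on
$[0,T]\times\R^d$ together with each of its spatial derivatives. For such a drift
\eqref{sde} is a classical SDE, with a transition density $\Gamma(s,x,t,y)$. An
\emph{approximating sequence} of $b$ is a sequence of regular drifts that is bounded in
$L^r([0,T],\B^\beta_{p,q})$ and converges to $b$ as distributions on $(0,T)\times\R^d$.
One example, whose norms do not exceed that of $b$, is
\begin{equation}\label{approx}
b_m(t):=\1_{\{\|b(t)\|_{\B^\beta_{p,q}}\le m\}}P_{1/m}b(t).
\end{equation}
By the solution of \eqref{sde} we mean the common limit in law of the classical solutions
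along all approximating sequences. Its existence for $\gamma_*>0$ is part of
Theorem~\ref{thm1}. For $\gamma>0$ it is the martingale solution of \cite{CdRM22}, and its
density is the one studied in \cite{Fit24,FIM25}, since these are constructed as such limits.

\subsection{Euler scheme -- State of the art}
Weak error analysis through the backward Kolmogorov equation goes back to Talay and Tubaro
\cite{TT90}. For drifts in $L^r([0,T],L^p)$, a truncated and randomized scheme has order
$(\alpha-1-\nu)/\alpha$ on the densities; see \cite{JM24} for $\alpha=2$ and \cite{FJM25}
for $\alpha<2$.

For $\beta<0$, the order $(\gamma-\eps)/\alpha$ of \cite{FIM25} is, to our knowledge, the
best available. Jourdain and Menozzi \cite{JM26} obtain the same order against singular
test functions, again for $\alpha<2$. Hao and Wu \cite{HW26} treat autonomous drifts in
$\B^\beta_{\infty,\infty}$, a mollified scheme and general non-degenerate stable noises with
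$\alpha<2$. They reach the order $(\alpha-1+2\beta)/\alpha-\eps$ in total variation, with a
constant that blows up as $t\to0$, and they cover rougher drifts under an assumption on
$\operatorname{div}b$. We know of no matching lower bound in this setting.

Heat kernel bounds for the SDE itself are proved in \cite{Fit24} for $\alpha<2$, $\gamma>0$,
and in \cite{PvZ23,MP26} for $\alpha=2$, $p=r=\infty$. For $\alpha=2$ and $r=\infty$, the
condition $\gamma_*>0$ already appears in the well-posedness theory for drifts in Bessel
potential spaces \cite{FIR17,ZZ17}. None of these results is used in our proofs.

\subsection{Driving noise and density bounds}
For $\ell>0$ set
\[
\q_\ell(z):=\frac{\ell^\alpha}{(\ell+|z|)^{d+\alpha}},\qquad
\qb_\ell(z):=\q_\ell(z)e^{-\mu|z|},\qquad \mu:=\1_{\{\alpha=2\}} .
\]
The results are stated with the reference kernel
\[
\bar p_\alpha(t,z):=\q_{t^{1/\alpha}}(z)\quad(\alpha<2),\qquad
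\bar p_2(t,z):=t^{-d/2}e^{-c_0|z|^2/t},
\]
where $c_0>0$ is a constant. Unless stated otherwise, the constants in $\lesssim$ and
$\asymp$ depend only on $d,\alpha,\beta,p,q,r$. A prime on an exponent denotes its conjugate.

\begin{lemma}[Kernel bounds]\label{lem-ker}
The following hold for scales $\ell,\ell',R\le2$. They hold at all scales if $\qb$ is
replaced by $\q$.
\begin{itemize}
\item[(a)] $\qb_\ell(z)\asymp\qb_{\ell'}(z')$ if $\ell\asymp\ell'$ and $|z-z'|\lesssim\ell$.
Also $\int|z|\q_\ell(z)\d z\lesssim\ell$, and $\|\q_\ell\|_{L^{m'}}\lesssim\ell^{-d/m}$ for
$m\in[1,\infty]$.
\item[(b)] $|\partial_t^i\nabla^jp_\alpha(t,z)|\lesssim\ell^{-\alpha i-j}\qb_\ell(z)$ for
$t=\ell^\alpha$, $i\le1$, $j\le3$.
\item[(c)] $\qb_\ell(z)\qb_R(z')\lesssim
\qb_R(z+z')\big[\q_\ell(z)+(\ell/R)^\alpha\q_R(z')\big]$. In particular
$\qb_\ell\star\qb_R\lesssim\qb_{\ell\vee R}$.
\end{itemize}
\end{lemma}
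\begin{proof}
Item (a) is elementary and (b) is classical, see \cite{Kol00,FJM25}. Item (c) is a form of
the 3P inequality of \cite{BJ07}. The exponential factors are handled by the triangle
inequality. If $2|z|\le R+|z+z'|$, then $\q_R(z')\lesssim\q_R(z+z')$. Otherwise
$\q_\ell(z)\lesssim(\ell/R)^\alpha\q_R(z+z')$.
\end{proof}

\subsection{Main results}
Let $\mathcal B_\kappa$ be the closed ball of radius $\kappa>0$ in
$L^r([0,T],\B^\beta_{p,q})$.

\begin{theorem}[Convergence rate on the densities]\label{thm1}
Let $\alpha\in(1,2]$, $\beta<0$, $\gamma_*>0$ and $b\in\mathcal B_\kappa$. There is a
transition density $\Gamma$ such that, along every approximating sequence of $b$, the
transition densities converge pointwise to $\Gamma$ and the solutions converge in law to
the Markov process $X$ with transition density $\Gamma$. There are constants $C,c_0>0$,
depending only on $d,\alpha,\beta,p,q,r,T,\kappa$, such that for all $h,t\in(0,T]$ and
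$x,y\in\R^d$,
\begin{equation}\label{main}
|\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|\le C\,h^{\gamma_*/\alpha}\,\bar p_\alpha(t,y-x).
\end{equation}
Both densities are bounded by $C\bar p_\alpha(t,y-x)$.
\end{theorem}

\begin{theorem}[Lipschitz test functions]\label{thm2}
Assume in addition $p\ge2$, which is automatic if $d\ge2$. Then for all $h,t\in(0,T]$,
$x\in\R^d$ and all $1$-Lipschitz $\phi$,
\[
|\E\phi(X^h_t)-\E\phi(X_t)|\le C\,h^{(\alpha-1+2\beta)/\alpha}.
\]
\end{theorem}

For the lower bounds, set
\[
\mathcal E(b,h):=\sup_{t\in(0,T],\ x,y\in\R^d}
\frac{|\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|}{\bar p_\alpha(t,y-x)} .
\]
Here $c_0$ is the constant of Theorem~\ref{thm1} if $\gamma_*>0$, and is arbitrary otherwise.

\begin{theorem}[Optimality of the rates and of the range]\label{thm3}
Let $d\ge1$, $\alpha\in(1,2]$, $\beta<0$, $p,q,r\in[1,\infty]$ and $T,\kappa>0$. There is
$c>0$ such that (i) and (ii) hold for $h=T/n$ and all large $n$.
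\begin{itemize}
\item[(i)] Some regular $b\in\mathcal B_\kappa$ satisfies
$\mathcal E(b,h)\ge c\,h^{(\gamma_*\vee0)/\alpha}$.
\item[(ii)] If $\gamma_*>0$, some regular $b\in\mathcal B_\kappa$ satisfies
$|\E X^h_T-\E X_T|\ge c\,h^{(\alpha-1+2\beta)/\alpha}$ for $x=0$.
\item[(iii)] If $\gamma_*>0$, then for every positive sequence $\eps_n\to0$ there is a single
$b\in\mathcal B_\kappa$ such that
$\limsup_n\eps_n^{-1}n^{\gamma_*/\alpha}\mathcal E(b,T/n)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}[About the rates]
Thus $\sup_{b\in\mathcal B_\kappa}\mathcal E(b,h)$ is exactly of order $h^{\gamma_*/\alpha}$
when $\gamma_*>0$. By \eqref{gaps}, $\gamma_*>\gamma$ as soon as $p$ or $r$ is finite. For
instance, $-\beta=\nu=(\alpha-1)/3$ gives $\gamma=0$ and $\gamma_*=(\alpha-1)/3$. When
$p=r=\infty$, the gain is the removal of $\eps$. The Brownian case and the effect of a
smoother test function were both left open in \cite{FIM25}.
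\end{remark}

\begin{remark}[About the lower bounds]
For $\gamma_*\le0$, item (i) excludes any convergence that is uniform over the regular
drifts of a ball. The drifts in (i) and (ii) satisfy $\fb(t_k,\cdot,h)=0$ for every $k$, so
that on the grid the scheme does not distinguish them from the zero drift. They depend on
time, and no optimality is claimed for subclasses such as autonomous or divergence-free drifts.
\end{remark}

The proof of \eqref{main} sums local errors along the solution $u$ of the backward equation,
as in \cite{TT90}, and normalizes by the heat kernel, as in \cite{JM24,FIM25}. The gain
comes from the way the regularity of $\nabla u$ is measured. In the supremum norm its
normalized increments are only of order $\gamma_1$. In $L^r(L^p)$ they are of order
$\alpha-1+\beta$. The resonant part of $b\cdot\nabla u$, in the sense of Bony's calculus
\cite{BCD11}, is then of order $\gamma_2$ in $L^{r/2}(L^{p/2})$. All the sums over scales are
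geometric, so that nothing is lost at the endpoint.

Section~\ref{s2} contains the controls on the drift and Section~\ref{s3} states those on
$u$. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{s4}, Theorem~\ref{thm3}
in Section~\ref{s5}, and the statements of Section~\ref{s3} in Section~\ref{s6}.

\section{About Besov spaces and controls on the drift}\label{s2}
In Sections \ref{s2}--\ref{s4} and \ref{s6} we assume $\gamma_*>0$. Hence $\beta>-1/2$,
$\nu<\alpha-1$, $r>2$ and $p>d$. Setting $\theta:=\alpha-1+\beta$, we have
\[
0<\gamma_1\le\theta<1,\qquad \theta+\beta=\gamma_2,\qquad\theta-\nu=\gamma_1 .
\]

\subsection{Norms and first properties}
We use the Littlewood--Paley norm on $\B^\beta_{p,q}$; see \cite{BCD11} for the standard
facts quoted here.

\emph{We may and do assume $p\ge2$.} Indeed, if $p<2$ then $d=1$ and
$\B^\beta_{p,q}\hookrightarrow\B^{\tilde\beta}_{2,q}$ with $\tilde\beta=\beta-1/p+1/2$. This
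leaves $\gamma_1$ unchanged. The new value $\tilde\nu$ of $\nu$ satisfies
$\tilde\nu\ge1/2>-\tilde\beta$, because $\tilde\nu-\tilde\beta<1$. So $\gamma_*=\gamma_1$
before and after the embedding.

Duality and the standard bound
$\|p_\alpha(v,\cdot)\|_{\B^{-\beta}_{p',1}}\le C_Tv^{(\beta-d/p)/\alpha}$ show, as in
\cite{FIM25}, that the scheme is well defined and that
\begin{equation}\label{rough}
|\fb(s,z,\tau)|\le C_T\|b\|_{\LB}\,\tau^{(1+\gamma_1)/\alpha}.
\end{equation}

Functions of $(v,z)$ are extended by zero outside their time interval of definition. We write
\[
\|F\|:=\|F\|_{L^r(\R,L^p)},\qquad\|F\|_*:=\|F\|_{L^{r/2}(\R,L^{p/2})},
\]
so that $\|FG\|_*\le\|F\|\|G\|$. If $|I|\lesssim\ell^\alpha$, $L\gtrsim\ell$ and $a\in\R^d$,
H\"older's inequality gives
\begin{equation}\label{holder}
\int_I\int\q_L(z-a)|F(v,z)|\d z\d v\lesssim
\min\big(\ell^{\alpha-\nu}\|F\|,\ \ell^{\alpha-2\nu}\|F\|_*\big).
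\end{equation}
Finally, let $\D:=\{2^{-j}:j\ge0\}$ and
$I_\ell(s):=[s+\ell^\alpha,s+(2\ell)^\alpha)$. A sum over $m\preceq\ell$ runs over
$m\in\{\ell,\ell/2,\ell/4,\dots\}$. With $(e_j)$ the canonical basis, set
\[
\delta_mF(z):=\sum_{j=1}^d|F(z+me_j)-F(z)| .
\]

\subsection{Controls for the drift and for one step of the scheme}
Fix a smooth $\varphi_0$ equal to $1$ on $\{|\xi|\le1/2\}$ and supported in $\{|\xi|\le1\}$.
For $1\le j\le d$ put
\[
\varphi_j(\xi):=\big(\varphi_0(\xi/2)-\varphi_0(\xi)\big)
\frac{e^{\ii\xi_j}-1}{\sum_{l=1}^d|e^{\ii\xi_l}-1|^2}.
\]
The denominator does not vanish on $\{1/2\le|\xi|\le2\}$, so $\varphi_j\in C_c^\infty$.
With $\varphi_j(\ell D)$ the corresponding Fourier multipliers, define for $\ell\in(0,1]$
\[
g_\ell(v,\cdot):=\sum_{j=0}^d|\varphi_j(\ell D)b(v)|,\qquad
K=K(b):=\sup_{\ell\le1}\ell^{-\beta}\|g_\ell\|,\qquad
A_\ell:=\sum_{m\preceq\ell}\frac m\ell\,g_m .
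\]
Only the Littlewood--Paley blocks of frequency $\lesssim1/\ell$ contribute to $g_\ell$. Since
$-1<\beta<0$, summing geometric series gives
\begin{equation}\label{A}
K(b)\lesssim\|b\|_{\LB},\qquad\|A_\ell\|\lesssim K\ell^\beta .
\end{equation}
A change of variables shows that, for $\varrho\in(0,1]$,
\begin{equation}\label{scaling}
\tilde b(v,z):=\varrho^{\alpha-1}b(s+\varrho^\alpha v,\varrho z)\quad\text{satisfies}\quad
K(\tilde b)\le\varrho^{\gamma_1}K(b).
\end{equation}

\begin{lemma}[Pairing with the drift]\label{lem-pair}
Let $b$ be regular, $\ell\in(0,1]$, and let $F$ be a bounded vector field. Let
$\psi\in C^1\cap L^1$ satisfy $|\psi(z')|+\ell|\nabla\psi(z')|\le\bar\psi(z)$ whenever
$|z'-z|\le\ell$. Then
\[
\Big|\int\psi\,b(v)\cdot F\d z\Big|\lesssim
\int\bar\psi\Big(A_\ell(v)|F|+\sum_{m\preceq\ell}g_m(v)\,\delta_mF\Big)\d z .
\]
\end{lemma}
\begin{proof}
We have $\varphi_0(\xi/2)-\varphi_0(\xi)=\sum_{j\ge1}(e^{-\ii\xi_j}-1)\varphi_j(\xi)$.
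Therefore, with uniform convergence,
\[
b(v)=\varphi_0(\ell D)b(v)+\sum_{m\preceq\ell}\sum_{j=1}^d
\Big[\big(\varphi_j(mD)b(v)\big)(\cdot-me_j)-\varphi_j(mD)b(v)\Big].
\]
Moving the differences onto $\psi F$ bounds the integral by
$\int g_\ell|\psi F|+\sum_{m\preceq\ell}\int g_m\,\delta_m(\psi F)$. To conclude, note that
$\delta_m(\psi F)\lesssim\bar\psi\,(\frac m\ell|F|+\delta_mF)$.
\end{proof}

\begin{lemma}[One-step displacement]\label{lem-B}
Let $b$ be regular and $\tau\le1$. Then $|\fb(s,z,\tau)|\lesssim K\tau^{(1+\gamma_1)/\alpha}$.
If $h=\lambda^\alpha\le1$, $B_k:=\fb(t_k,\cdot,h)$ and $B(v,\cdot):=B_k$ for
$v\in[t_k,t_{k+1})$, then $\|B\|\lesssim Kh\lambda^\beta$.
\end{lemma}
\begin{proof}
For $v\in I_\ell(s)$, apply Lemma~\ref{lem-pair} with $F$ constant and
$\psi=p_\alpha(v-s,\cdot-z)$. This gives
\[
|\fb(s,\cdot,\tau)|\lesssim\sum_{\ell\in\D,\ \ell^\alpha\le\tau}\
\int_{I_\ell(s)\cap[s,s+\tau]}\q_\ell\star A_\ell(v)\d v .
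\]
By \eqref{holder} and \eqref{A}, each term is $\lesssim K\ell^{1+\gamma_1}$, whence the first
bound. The same display gives
$\|B_k\|_{L^p}\lesssim\sum_{\ell\le\lambda}\ell^{\alpha/r'}\|A_\ell\1_{[t_k,t_{k+1})}\|$. By
Minkowski's inequality in $k$,
$\|B\|\lesssim h^{1/r}\sum_{\ell\le\lambda}K\ell^{\alpha/r'+\beta}\lesssim Kh\lambda^\beta$.
\end{proof}

\section{Tools for the proof of Theorem \ref{thm1}}\label{s3}
In this section, in Sections \ref{s41}--\ref{s44} and in Section~\ref{s6} we work under the
normalization
\begin{equation}\tag{N}\label{N}
T=1,\qquad b\text{ is regular},\qquad K=K(b)\le K_0 .
\end{equation}
The constant $K_0\in(0,1]$ is small and depends only on $d,\alpha,\beta,p,q,r$. In
particular we choose it so that $|\fb(s,z,\tau)|\le\tau^{1/\alpha}$ in Lemma~\ref{lem-B}.

\subsection{Duhamel expansion}
Fix $t\in(0,1]$ and $y\in\R^d$, and put $R(s):=(t-s)^{1/\alpha}$ for $s\in[0,t)$. We treat
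together a Dirac mass and a bounded $1$-Lipschitz function $\phi$ as terminal data:
\[
\begin{array}{llll}
\text{(D)}&u(s,x):=\Gamma(s,x,t,y),&u_0(s,x):=p_\alpha(t-s,y-x),&
W(s,x):=R(s)^{-1}\qb_{R(s)}(y-x);\\[3pt]
\text{(L)}&u(s,x):=\int\Gamma(s,x,t,z)\phi(z)\d z,&u_0(s,x):=P_{t-s}\phi(x),&W(s,x):=1.
\end{array}
\]
In both cases $W(s',x')\asymp W(s,x)$ if $R(s')\asymp R(s)$ and $|x'-x|\lesssim R(s)$. By
Lemma~\ref{lem-ker},
\begin{equation}\label{u0}
|\nabla u_0|+R|\nabla^2u_0|+R^\alpha|\partial_s\nabla u_0|\lesssim W .
\end{equation}
For a vector field $V$ set
$\mathcal DV(s,x):=\int_s^tP_{v-s}\big(b(v)\cdot V(v)\big)(x)\d v$. We use the classical
perturbation series (see \cite{BJ07,JS10}):
\begin{equation}\label{series}
u=\sum_{j\ge0}u_j,\qquad u_{j+1}:=\mathcal D\nabla u_j,\qquad\text{so that}\quad
u=u_0+\mathcal D\nabla u .
\end{equation}
It holds for every regular drift and every horizon. Indeed, since $b$ is bounded,
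Lemma~\ref{lem-ker} and iterated Beta integrals show that the series and its gradient
converge. For smooth terminal data the sum solves
$(\partial_s+\mathcal L+b\cdot\nabla)u=0$, and It\^o's formula identifies it.

\subsection{Controls on the backward equation}
Call a vector field $V$ on $[0,t)\times\R^d$ \emph{controlled} if there are functions
$\omega_m\ge0$, $m\in(0,1]$, such that
\begin{equation}\label{ctrl}
|V|\le W,\qquad
\delta_mV(s)\le W(s)\Big(\frac m{R(s)}+\omega_m(s)\Big)\ \text{ for }m\le R(s),\qquad
\|\omega_m\|\le m^\theta .
\end{equation}
To such a field we associate $Q_\ell:=\sum_{m\preceq\ell}g_m\omega_m$ and
$H_\ell:=A_\ell+Q_\ell$. Since $\beta+\theta=\gamma_2>0$,
\begin{equation}\label{Q}
\|Q_\ell\|_*\lesssim K\ell^{\gamma_2}.
\end{equation}

\begin{lemma}[Duhamel integrals]\label{lem-master}
Let $V$ be controlled. There are functions $\Omega_\varrho\ge0$, $\varrho\in(0,1]$, with
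\begin{equation}\label{Omega}
\sup\Omega_\varrho\lesssim K\varrho^{\gamma_1},\qquad\|\Omega_\varrho\|\lesssim K\varrho^\theta,
\end{equation}
and with the following property. Let $(s,x)\in[0,t)\times\R^d$ and $0<\varrho\le R(s)$. Let
$(\psi_v)_{s<v<t}$ be $C^1$ functions such that, with $\ell_v:=(v-s)^{1/\alpha}$,
\begin{equation}\label{adm}
|\psi_v|+\ell_v|\nabla\psi_v|\lesssim
\Big(1\wedge\frac\varrho{\ell_v}\Big)\ell_v^{-1}\,\qb_{\ell_v}(\cdot-x).
\end{equation}
Then
\[
\int_s^t\Big|\int\psi_v\,b(v)\cdot V(v)\d z\Big|\d v\lesssim
W(s,x)\Big(K\varrho R(s)^{\gamma_1-1}+\Omega_\varrho(s,x)\Big).
\]
\end{lemma}
When \eqref{adm} holds, componentwise for vector-valued kernels, we say that $\psi$ is
\emph{of type $(s,x,\varrho)$}.

\begin{propo}[Heat kernel and gradient estimates]\label{prop}
If $K_0$ is small enough, $\nabla u/C$ is controlled for some $C\lesssim1$, and
\begin{equation}\label{HK}
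|\Gamma(s,x,t,y)-p_\alpha(t-s,y-x)|\lesssim K(t-s)^{\gamma_1/\alpha}\,\qb_{(t-s)^{1/\alpha}}(y-x).
\end{equation}
\end{propo}

In the next lemma and in Section~\ref{s4}, the functions
$\omega_m,Q_\ell,H_\ell,\Omega_\varrho$ are those associated with $\nabla u/C$.

\begin{lemma}[Freezing the gradient over one step]\label{lem-freeze}
Let $h=\lambda^\alpha$, $h\le s\le t-2h$ and $U:=P_hu(s+h)$. Put
\[
\Theta(v,z):=\frac\lambda{R(s)}+\Omega_\lambda(v,z)+\Omega_\lambda(v-h,z)\lesssim1 .
\]
Then, for $v\in[s,s+h]$ and $z\in\R^d$,
\[
|\nabla u(v,z)-\nabla U(z)|+\lambda\sup_{|z'-z|\le\lambda}|\nabla^2U(z')|
\lesssim W(s,z)\,\Theta(v,z).
\]
In particular $|\nabla U|\lesssim W(s)$.
\end{lemma}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s4}
We first assume \eqref{N}, write $h=\lambda^\alpha\le1$, and prove that
\begin{align}
|\Gamma^h-\Gamma|(0,x,t,y)&\lesssim K\lambda^{\gamma_*}\qb_{t^{1/\alpha}}(y-x),\label{goalD}\\
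|\E\phi(X^h_t)-\E\phi(X_t)|&\lesssim K\lambda^{\gamma_2}.\label{goalL}
\end{align}
The normalization is removed in Sections \ref{s45} and \ref{s46}.

\subsection{Decomposition of the error}\label{s41}
Fix $x$ and set
\[
M:=1\vee\max_{0<t_k\le1}\ \sup_z\frac{\Gamma^h(0,x,t_k,z)}{\qb_{t_k^{1/\alpha}}(z-x)} .
\]
This is finite, since each step has a density $\lesssim\qb_\lambda$. By the Markov property,
the signed error in \eqref{goalD} or \eqref{goalL} equals $\sum_{k:\,t_k<t}\Delta_k$, where
\[
\Delta_k:=\E\,\mathsf e_k(X^h_{t_k}),\qquad
\mathsf e_k(z):=\int(\Gamma^h-\Gamma)(t_k,z,t_{k+1}\wedge t,w)\,u(t_{k+1}\wedge t,w)\d w .
\]
Here $u(t,\cdot)$ is the Dirac mass at $y$ in case (D), and $\phi$ in case (L). The step $k$
is \emph{interior} if $h\le t_k\le t-2h$. At most three steps are not interior.

\subsection{First and last time steps}
Lemma~\ref{lem-B}, Lemma~\ref{lem-ker} and \eqref{HK} give, for $\tau\le h$,
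\[
|\Gamma^h-\Gamma|(t_k,z,t_k+\tau,w)\lesssim K\lambda^{\gamma_1}\qb_{\tau^{1/\alpha}}(w-z).
\]
In case (D), convolve this with the bounds on $u$ and on the law of $X^h_{t_k}$. In case (L),
use that $\Gamma^h-\Gamma$ has integral zero and that $|\nabla u|\lesssim1$. For every $k$
we get
\begin{equation}\label{bdry}
|\Delta_k|\lesssim MK\lambda^{\gamma_1}\qb_{t^{1/\alpha}}(y-x)\ \text{ in case (D)},\qquad
|\Delta_k|\lesssim K\lambda^{1+\gamma_1}\ \text{ in case (L)}.
\end{equation}

\subsection{Interior time steps}
Let $s=t_k$ be interior. Set $R:=R(s)$, $L=L_k:=s^{1/\alpha}\wedge R\ge\lambda$,
$U:=P_hu(s+h)$ and
\[
\Phi:=\Gamma^h(0,x,s,\cdot),\qquad\bar\Phi:=\qb_{s^{1/\alpha}}(\cdot-x),\qquad
\Pi:=\q_{s^{1/\alpha}}(\cdot-x)+\q_R(y-\cdot).
\]
We have $\Phi(z)=\E\,p_\alpha\big(h,z-X^h_{t_{k-1}}-B_{k-1}(X^h_{t_{k-1}})\big)$ and
$|B_{k-1}|\le\lambda$. Hence
\begin{equation}\label{Phi}
\Phi+\lambda|\nabla\Phi|\lesssim\E\,\qb_\lambda(\cdot-X^h_{t_{k-1}})\lesssim M\bar\Phi .
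\end{equation}
No other regularity of the density of the scheme is needed. Put
$\Lambda_k:=L^{-1}\qb_{t^{1/\alpha}}(y-x)$ in case (D) and $\Lambda_k:=1$ in case (L). By
Lemma~\ref{lem-ker},
\begin{equation}\label{Pi}
\bar\Phi\,W(s)\lesssim\Lambda_k\Pi,\qquad\|\Pi\|_{L^{p'}}\lesssim L^{-d/p},\qquad
\|\Pi\|_{L^{(p/2)'}}\lesssim L^{-2d/p}.
\end{equation}
Introduce two functions of time, which do not depend on $k$:
\begin{align*}
f_1(v)&:=\|A_\lambda(v)\|_{L^p},\\
f_2(v)&:=f_1(v)\big(\|\Omega_\lambda(v)\|_{L^p}+\|\Omega_\lambda(v-h)\|_{L^p}\big)
+\|Q_\lambda(v)\|_{L^{p/2}}+\frac{\|B(v)\|_{L^p}^2}{h\lambda}.
\end{align*}
By \eqref{A}, \eqref{Q}, \eqref{Omega} and Lemma~\ref{lem-B},
\begin{equation}\label{f}
\|f_1\|_{L^r}\lesssim K\lambda^\beta,\qquad\|f_2\|_{L^{r/2}}\lesssim K\lambda^{\gamma_2}.
\end{equation}
We claim that
\begin{equation}\label{local}
|\Delta_k|\lesssim M\Lambda_k\int_s^{s+h}S_L(v)\d v,\qquad
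S_L(v):=\lambda L^{-1-d/p}f_1(v)+L^{-2d/p}f_2(v).
\end{equation}
We have $\mathsf e_k(z)=U(z+B_k(z))-u(s,z)$, and \eqref{series} gives
$u(s)=U+\int_s^{s+h}P_{v-s}(b\cdot\nabla u)(v)\d v$. By the definition of $B_k$ and
Fubini's theorem, $\Delta_k=\Delta_{k,1}+\Delta_{k,2}$ with
\begin{gather*}
\Delta_{k,1}:=\int\Phi(z)\big[U(z+B_k(z))-U(z)-B_k(z)\cdot\nabla U(z)\big]\d z,\qquad
\Delta_{k,2}:=\int_s^{s+h}\!\!\int p_\alpha(v-s,\xi)J(v,\xi)\d\xi\d v,\\
J(v,\xi):=\int\Phi(z+\xi)\,b(v,z)\cdot F(z)\d z,\qquad F(z):=\nabla U(z+\xi)-\nabla u(v,z).
\end{gather*}

\paragraph{Term $\Delta_{k,1}$: Taylor remainder.}
Since $|B_k|\le\lambda$, Lemma~\ref{lem-freeze} bounds the bracket by
$C\lambda^{-1}W(s)|B_k|^2$. By \eqref{Phi} and \eqref{Pi},
\[
|\Delta_{k,1}|\lesssim M\Lambda_kL^{-2d/p}\lambda^{-1}\|B_k\|_{L^p}^2
\le M\Lambda_k\int_s^{s+h}S_L(v)\d v .
\]

\paragraph{Term $\Delta_{k,2}$: small increments of the noise.}
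For $m\le\lambda\le R(v)$, Proposition~\ref{prop} and Lemma~\ref{lem-freeze} give
\[
\delta_mF(z)\lesssim W(s,z)\omega_m(v,z)
+\frac m\lambda\big[W(s,z)\Theta(v,z)+W(s,z+\xi)\Theta(v,z+\xi)\big].
\]
Apply Lemma~\ref{lem-pair} at scale $\lambda$ with $\psi=\Phi(\cdot+\xi)$. For every $\xi$,
\begin{multline}\label{J}
|J(v,\xi)|\lesssim M\int\bar\Phi(z+\xi)\Big\{Q_\lambda(v,z)W(s,z)\\
+A_\lambda(v,z)\big[|F(z)|+W(s,z)\Theta(v,z)+W(s,z+\xi)\Theta(v,z+\xi)\big]\Big\}\d z .
\end{multline}
Let $|\xi|\le L$. Along the segment $[z,z+\xi]$, the weights $\bar\Phi$ and $W(s)$ are
comparable to their values at $z$. Writing
$F(z)=\nabla U(z)-\nabla u(v,z)+\int_0^1\nabla^2U(z+\sigma\xi)\xi\d\sigma$, we get
\[
|F(z)|\lesssim W(s,z)\Big[\Theta(v,z)+\frac{|\xi|}\lambda\int_0^1\Theta(v,z+\sigma\xi)\d\sigma\Big].
\]
By \eqref{Pi} and H\"older's inequality in space, uniformly in $a\in\R^d$,
\[
\int\Pi(z)\big[Q_\lambda(v,z)+A_\lambda(v,z)\Theta(v,z+a)\big]\d z\lesssim S_L(v).
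\]
Hence $|J(v,\xi)|\lesssim M\Lambda_k(1+|\xi|/\lambda)S_L(v)$. Moreover
$\int p_\alpha(v-s,\xi)(1+|\xi|/\lambda)\d\xi\lesssim1$, so this region satisfies \eqref{local}.

\paragraph{Term $\Delta_{k,2}$: large increments of the noise.}
Let $|\xi|>L$. Then $p_\alpha(v-s,\xi)\lesssim(\lambda/L)^\alpha\qb_L(\xi)$. Since
$\Theta\lesssim1$ and $|F(z)|\lesssim W(s,z)+W(s,z+\xi)$, \eqref{J} gives
\[
|J(v,\xi)|\lesssim M\int\bar\Phi(z+\xi)\big[W(s,z)+W(s,z+\xi)\big]H_\lambda(v,z)\d z .
\]
Use $\qb_L\star\bar\Phi\lesssim\bar\Phi$, \eqref{Pi} and $\q_L\star\Pi\lesssim\Pi$. This yields
\[
\int_{|\xi|>L}p_\alpha(v-s,\xi)|J(v,\xi)|\d\xi\lesssim
M\Lambda_k\Big(\frac\lambda L\Big)^\alpha\int\Pi\,H_\lambda(v)\d z\lesssim M\Lambda_kS_L(v),
\]
because $(\lambda/L)^\alpha\le\lambda/L\le1$. The claim \eqref{local} is proved.

\subsection{Closing the circular argument}\label{s44}
Group the interior steps according to the $L\in\D$ for which $L\le L_k<2L$. Then
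$L>\lambda/2$, and the steps of one group cover a set of length $\lesssim L^\alpha$. By
\eqref{f} and H\"older's inequality in time, the integral of $S_L$ over this set is
$\lesssim K\Sigma_L$, where
\[
\Sigma_L:=\lambda^{1+\beta}L^{\alpha-1-\nu}+\lambda^{\gamma_2}L^{\alpha-2\nu}.
\]
In case (D) we must sum $\Sigma_L/L$. We have $\gamma_2+\alpha-1-2\nu=2\gamma_1$ and
$1+\beta-\gamma_*\ge1+\beta-\gamma_2\ge-\beta$. Therefore
\[
\frac{\Sigma_L}{L}=\lambda^{\gamma_*}\Big[\Big(\frac\lambda L\Big)^{1+\beta-\gamma_*}L^{\gamma_1-\gamma_*}
+\Big(\frac\lambda L\Big)^{\gamma_2-\gamma_*}L^{2\gamma_1-\gamma_*}\Big]
\lesssim\lambda^{\gamma_*}\Big[\Big(\frac\lambda L\Big)^{-\beta}+L^{\gamma_1}\Big].
\]
The sum over $L$ is $\lesssim\lambda^{\gamma_*}$. Adding \eqref{bdry} for the remaining
steps, we obtain for all $t\le1$ and all $y$
\[
|\Gamma^h-\Gamma|(0,x,t,y)\le CMK\lambda^{\gamma_*}\qb_{t^{1/\alpha}}(y-x).
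\]
With \eqref{HK} this gives $M\le C+CK_0M$. So $M\lesssim1$ if $K_0$ is small enough, which
proves \eqref{goalD}.

In case (L) we must sum $\Sigma_L$. Both exponents of $L$ are positive, because
$\nu<\alpha-1\le\alpha/2$. Since $\gamma_2<1+\beta<1+\gamma_1$, the bound \eqref{goalL} follows.

\subsection{Arbitrary horizon and Gaussian tails}\label{s45}
Let now $T$ be arbitrary and let $b\in\mathcal B_\kappa$ be regular. From here on, constants
may also depend on $T$ and $\kappa$. By \eqref{A}, there is such a constant
$\varrho_0\in(0,1]$ with $\varrho_0^{\gamma_1}K(b)\le K_0$. For $\varrho\in(0,\varrho_0]$ put
\[
G(\tau,z):=\q_{\tau^{1/\alpha}}(z)e^{-\mu|z|/\varrho}.
\]
No constant below depends on $\varrho$. Optimizing over $\varrho$ will give the Gaussian
bound, in the spirit of Davies' method \cite{Dav87}.

Call two transition kernels over an interval of length $\tau$ \emph{$\eps$-close} if both are
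bounded by $Ce^{C\tau/\varrho^\alpha}G(\tau,y-x)$ and their difference is bounded by $\eps$
times this quantity. Suppose that the interval is cut into $N\le1+2\tau/\varrho^\alpha$ pieces,
on each of which two given kernels are $\eps$-close. Then their compositions are $\eps$-close,
with a larger $C$. Indeed $G(\tau)\star G(\tau')\le CG(\tau+\tau')$, so a telescoping sum
costs a factor at most $NC^{2N}$.

We apply the previous results to the drift $\tilde b$ of \eqref{scaling}, for which the step
becomes $h/\varrho^\alpha$. On intervals of length $\tau\le\varrho^\alpha$ we find:
\begin{itemize}
\item $\Gamma$ and $p_\alpha$ are $\tau^{\gamma_1/\alpha}$-close, by \eqref{HK};
\item if $h\le\varrho^\alpha$ and the interval starts on the grid, $\Gamma^h$ and $\Gamma$ are
$h^{\gamma_*/\alpha}$-close, by \eqref{goalD} and
$\varrho^{\gamma_1}(\lambda/\varrho)^{\gamma_*}\le\lambda^{\gamma_*}$.
\end{itemize}
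We deduce that $\Gamma^h$ and $\Gamma$ are $h^{\gamma_*/\alpha}$-close on $[0,t]$ for every
$h$. If $h\le\varrho^\alpha$, cut $[0,t]$ at the multiples of
$h\lfloor\varrho^\alpha/h\rfloor\ge\varrho^\alpha/2$. If $h>\varrho^\alpha$, cut it at all grid
points; it then suffices to treat one step, of length $\tau\le h$. On it, $\Gamma$ and
$p_\alpha$ are $h^{\gamma_1/\alpha}$-close, by cutting further. The kernel
$p_\alpha(\tau,y-x-\fb)$ of the scheme is also $h^{\gamma_1/\alpha}$-close to $p_\alpha$, by
\eqref{rough} and the mean value theorem. For $\alpha=2$ this last point uses
\[
|\nabla^jp_2(\tau,z')|\le C\tau^{-\frac{d+j}2}e^{-\frac{|z|^2}{10\tau}}
\quad(j\le1,\ |z'-z|\le C\sqrt\tau),\qquad
e^{-\frac{|z|^2}{20\tau}}\le e^{5\tau/\varrho^2-|z|/\varrho}.
\]

Thus, for every $\varrho\le\varrho_0$,
\[
|\Gamma^h-\Gamma|(0,x,t,y)\le Ch^{\gamma_*/\alpha}\,\q_{t^{1/\alpha}}(y-x)
\exp\Big(\frac{Ct}{\varrho^\alpha}-\frac{\mu|y-x|}\varrho\Big),
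\]
and each density satisfies this bound without the factor $h^{\gamma_*/\alpha}$. If $\alpha<2$,
take $\varrho=\varrho_0$. If $\alpha=2$, take $1/\varrho=\max(1/\varrho_0,|y-x|/(2Ct))$, which
makes the exponent at most $CT/\varrho_0^2-|y-x|^2/(4Ct)$. This proves the estimates of
Theorem~\ref{thm1} for regular drifts.

For Theorem~\ref{thm2}, take $\varrho=\varrho_0$. We may assume $h\le\varrho_0^\alpha$, since
otherwise the claim follows from \eqref{main}. Cut $[0,t]$ as above into $N\le C$ pieces, with
transition operators $\Gamma_i^h$ and $\Gamma_i$. For bounded $\phi$, the error is
\[
\sum_{i=1}^N\Gamma^h_1\cdots\Gamma^h_{i-1}(\Gamma^h_i-\Gamma_i)\Gamma_{i+1}\cdots\Gamma_N\phi(x).
\]
By Proposition~\ref{prop} in case (L), each $\Gamma_i$ multiplies Lipschitz constants by at
most $C$. By \eqref{goalL}, each term is then at most $Ch^{\gamma_2/\alpha}$. Unbounded $\phi$
are handled by truncation.

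\subsection{Passage to distributional drifts}\label{s46}
Let $(b_m)$ be an approximating sequence of $b$. The function
$(v,w)\mapsto\1_{(s,s+\tau)}(v)p_\alpha(v-s,z-w)$ belongs to
$L^{r'}([0,T],\B^{-\beta}_{p',1})$. Test functions are dense in this space, since
$p',r'<\infty$. By duality, $\fb_m\to\fb$ pointwise. By \eqref{rough} and dominated
convergence, $\Gamma^h_m\to\Gamma^h$ pointwise for each fixed $h$. Moreover
\[
|\Gamma_m-\Gamma_{m'}|\le|\Gamma^h_m-\Gamma^h_{m'}|+Ch^{\gamma_*/\alpha}\bar p_\alpha ,
\]
and this holds from any initial time $s$, with the grid started at $s$. Hence $\Gamma_m$
converges pointwise, and its limit is $\Gamma=\lim_{h\to0}\Gamma^h$. In particular $\Gamma$ does
not depend on the sequence. Using the sequence \eqref{approx} and dominated convergence, we see
that $\Gamma$ is a transition density and that it satisfies the estimates of
Theorems~\ref{thm1} and~\ref{thm2}.

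The finite-dimensional laws of the solutions $X^m$ converge, again by dominated convergence.
The strong Markov property and $\Gamma_m\le C\bar p_\alpha$ give
$\E|X^m_{(S+\tau)\wedge T}-X^m_S|\le C\tau^{1/\alpha}$ for all stopping times $S\le T$. By
Aldous' criterion \cite{Ald78}, $(X^m)$ is tight in the Skorokhod space, so it converges in law.
Theorems~\ref{thm1} and~\ref{thm2} are proved.\hfill$\square$

\begin{remark}[Stability]\label{rem-stab}
Now that \eqref{main} holds on all of $\mathcal B_\kappa$, the same argument applies to drifts
that are not regular. If $b_m,b\in\mathcal B_\kappa$ and $b_m\to b$ as distributions, then
$\Gamma^h_m\to\Gamma^h$ and $\Gamma_m\to\Gamma$ pointwise.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{s5}
Here the parameters are arbitrary, constants may depend on $T$ and $c_0$,
$h=T/n=\lambda^\alpha$ is small, and $x=0$. Let $\vartheta=\vartheta(v)\in[0,1)$ be the
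fractional part of $v/h$. Let $f$ be a complex Schwartz function with spectrum in
$\{1/2\le\lambda|\xi|\le2\}$. Then $P_{-\tau}f:=e^{\tau|D|^\alpha}f$ is well defined. On each
time step, our drifts will be either zero or equal to
\begin{equation}\label{invis}
b(v):=e_1\operatorname{Re}\big[e^{2\pi\ii\vartheta}P_{-h\vartheta}f\big].
\end{equation}
Since $\int_0^1e^{2\pi\ii\vartheta}\d\vartheta=0$, we have $\fb(t_k,\cdot,h)=0$, and so
$X^h_{t_k}=Z_{t_k}$ for all $k$. On the spectrum of $f$, the multiplier
$e^{\vartheta|\lambda\xi|^\alpha}$ agrees with a smooth compactly supported function of
$\lambda\xi$, with bounds uniform in $\vartheta$. Hence $b$ is regular and
\begin{equation}\label{norms}
\|b(v)\|_{L^\infty}\lesssim\|f\|_{L^\infty},\qquad
\|b(v)\|_{\B^\beta_{p,q}}\lesssim\lambda^{-\beta}\|f\|_{L^p}.
\end{equation}
Below, $\eps\in(0,1]$ is a small constant that does not depend on $n$.

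\subsection{The exponent $\gamma_1$: a bump in the last time step}
Let $\Psi\ge0$ be smooth, nonzero and supported in $\{|\xi-e_1|\le1/2\}$. Put
\[
f(z):=a\lambda^{1-\alpha}\int\frac{\sin(\xi\cdot z/\lambda)}{\xi_1}\Psi(\xi)\d\xi,\qquad
a:=\eps\lambda^{\gamma_1\vee0}.
\]
Define $b$ by \eqref{invis} on $[T-h,T)$, and by zero elsewhere. By \eqref{norms},
$|b|\lesssim a\lambda^{1-\alpha}$ and $\|b\|_{\LB}\lesssim a\lambda^{-\gamma_1}\le\eps$. So
$b\in\mathcal B_\kappa$ for small $\eps$.

Use \eqref{series} in case (D), with $(t,y)=(T,0)$. Then $u_0(0,0)=\Gamma^h(0,0,T,0)$. For
$v\in[T-h,T)$ we have
$\int_v^T(v'-v)^{-1/\alpha}(T-v')^{-1/\alpha}\d v'\lesssim\lambda^{\alpha-1}(T-v)^{-1/\alpha}$.
By induction, $\|\nabla u_j(v)\|_{L^1}\le C(Ca)^j(T-v)^{-1/\alpha}$ on this interval. Since
$p_\alpha(v,\cdot)$ is bounded for $v\ge T/2$, it follows that $|u_{j+1}(0,0)|\le C(Ca)^{j+1}$.
For small $\eps$, therefore,
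\[
(\Gamma-\Gamma^h)(0,0,T,0)=\int_{T-h}^T\!\int
p_\alpha(v,z)\,b(v,z)\cdot\nabla p_\alpha(T-v,z)\d z\d v+O(a^2).
\]
As $|p_\alpha(v,z)-p_\alpha(T,0)|\lesssim h+|z|$, replacing $p_\alpha(v,z)$ by $p_\alpha(T,0)$
costs $O(a\lambda)$. After an integration by parts, the main term is
\[
-p_\alpha(T,0)\int_{T-h}^TP_{T-v}\operatorname{div}b(v)(0)\d v
=-a\,p_\alpha(T,0)\int\Psi(\xi)\int_0^1\cos(2\pi\vartheta)e^{(2\vartheta-1)|\xi|^\alpha}
\d\vartheta\d\xi .
\]
The double integral is a positive constant, because
$\int_0^1\cos(2\pi\vartheta)e^{\sigma\vartheta}\d\vartheta
=\sigma(e^\sigma-1)/(\sigma^2+4\pi^2)>0$ for $\sigma>0$. For small $\eps$ and large $n$ we
conclude that
\begin{equation}\label{low1}
\mathcal E(b,h)\ge c\lambda^{\gamma_1\vee0}.
\end{equation}

\subsection{The exponent $\gamma_2$: a travelling wave}
A fast travelling wave gives a diffusing particle a nonzero mean velocity. This effect is known
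as stochastic Stokes drift \cite{JL98}. The scheme misses it.

Let $\chi$ be a real Schwartz function with spectrum in the unit ball and $\chi(0)\ne0$. Put
\[
f(z):=a\chi(z)e^{\ii z_1/\lambda},\qquad a:=\eps\lambda^{\beta\vee\frac{1-\alpha}2},\qquad
\eta:=a^2\lambda^{\alpha-1}=\eps^2\lambda^{\gamma_2\vee0}.
\]
Define $b=b^1e_1$ by \eqref{invis} on every step. By \eqref{norms}, $b\in\mathcal B_\kappa$ for
small $\eps$. The function
\[
w(v):=\operatorname{Re}\Big[h\,\frac{1-e^{2\pi\ii\vartheta}}{2\pi\ii}\,P_{-h\vartheta}f\Big]
\]
vanishes at both ends of each step and solves $(\partial_v+\mathcal L)w=-b^1$ inside. It\^o's
formula gives, for the first coordinates,
\begin{equation}\label{ito}
\E X^1_T=\E\int_0^Tb^1(v,X_v)\d v=\E\int_0^T(b^1\partial_1w)(v,X_v)\d v,\qquad
\text{whereas}\quad\E X^{h,1}_T=0 .
\end{equation}
On the spectrum of $f$ we have $h|\xi|^\alpha=1+O(\lambda)$ and $\lambda\xi_1=1+O(\lambda)$. So,
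uniformly, $P_{-h\vartheta}f=e^\vartheta f+O(a\lambda)$ and
$\lambda\partial_1P_{-h\vartheta}f=\ii e^\vartheta f+O(a\lambda)$. Multiplying out,
\[
b^1\partial_1w=\frac\eta{4\pi}e^{2\vartheta}\chi^2\Big[\cos(2\pi\vartheta)-1
+\cos\Big(\frac{2z_1}\lambda+2\pi\vartheta\Big)
-\cos\Big(\frac{2z_1}\lambda+4\pi\vartheta\Big)\Big]+O(\eta\lambda).
\]
The function $\chi^2e^{2\ii z_1/\lambda}$ has spectrum in $\{|\xi|\ge1/\lambda\}$, so its
expectation at $Z_v$ is $O(e^{-v/h})$. Also $\inf_{v\le T}\E\chi^2(Z_v)>0$. Hence, for large $n$,
\[
\E\int_0^T(b^1\partial_1w)(v,Z_v)\d v\le-2c_1\eta
\]
for some constant $c_1>0$.

It remains to compare the laws of $X_v$ and $Z_v$. For $v\in(t_k,t_{k+1}]$ we have
$X^h_v=Z_v+\fb(t_k,Z_{t_k},v-t_k)$, where $|\fb|\lesssim a(v-t_k)$. Conditioning on $Z_{t_k}$
gives
$\|\Gamma^h(0,0,v,\cdot)-p_\alpha(v,\cdot)\|_{L^1}\lesssim a\lambda^{\alpha-1}\le\lambda^{(\alpha-1)/2}$.
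Therefore
\[
\|\Gamma(0,0,v,\cdot)-p_\alpha(v,\cdot)\|_{L^1}\lesssim\mathcal E(b,h)+\lambda^{(\alpha-1)/2}.
\]
Since $|b^1\partial_1w|\lesssim\eta$, \eqref{ito} yields for large $n$
\begin{equation}\label{low2}
|\E X_T-\E X^h_T|\ge\eta\big(c_1-C\mathcal E(b,h)\big).
\end{equation}
If $\gamma_*>0$, then $\mathcal E(b,h)\to0$ by Theorem~\ref{thm1}, and (ii) follows. In general,
the left-hand side of \eqref{low2} is at most $\mathcal E(b,h)\int|y|\bar p_\alpha(T,y)\d y$. As
$\eta\le1$, we get $\mathcal E(b,h)\ge c\lambda^{\gamma_2\vee0}$. Together with \eqref{low1},
this proves (i).

\subsection{A single drift}
Let $\gamma_*>0$. With the distance $\int_0^T\|b(v)-b'(v)\|_{\B^\beta_{p,q}}\d v$, the ball
$\mathcal B_\kappa$ is a complete metric space. By Remark~\ref{rem-stab}, the sets
\[
\mathcal F_N:=\big\{b\in\mathcal B_\kappa:\
\mathcal E(b,T/n)\le N\eps_nn^{-\gamma_*/\alpha}\ \text{for all }n\ge1\big\}
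\]
are closed. We show that they have empty interior. Given $b\in\mathcal B_\kappa$ and an integer
$j\ge2$, let $b':=(1-1/j)b$ on $[T/j,T]$. On $[0,T/j)$, let $b'$ be the drift given by (i) for
the horizon $T/j$, the radius $\kappa/j$ and the step $T/(jn)$; the proof of (i) works for any
fixed $c_0$. Then $b'\in\mathcal B_\kappa$. Its distance to $b$ is $O(j^{-1/r'})$, uniformly in
$n$. Moreover $\mathcal E(b',T/(jn))\ge c_j(jn)^{-\gamma_*/\alpha}$, so $b'\notin\mathcal F_N$
for large $n$. By Baire's theorem some $b$ lies in no $\mathcal F_N$. This proves (iii).
\hfill$\square$

\section{Proof of technical lemmas}\label{s6}
\subsection{Proof of Lemma \ref{lem-master}}
By \eqref{holder}, \eqref{A} and \eqref{Q}, if $|I|\lesssim\ell^\alpha$ and $L\gtrsim\ell$ then
\begin{equation}\label{H}
\int_I\int\q_L(z-a)H_\ell(v,z)\d z\d v\lesssim K(\ell^{1+\gamma_1}+\ell^{1+2\gamma_1})
\lesssim K\ell^{1+\gamma_1}.
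\end{equation}
Define
\[
\zeta_\ell(s,\cdot):=\frac1\ell\int_{I_\ell(s)}\q_\ell\star H_\ell(v)\d v,\qquad
\Omega_\varrho:=\sum_{\ell\in\D}\Big(1\wedge\frac\varrho\ell\Big)\zeta_\ell .
\]
By \eqref{H}, $\zeta_\ell\lesssim K\ell^{\gamma_1}$. The space-time kernel
$\1_{I_\ell(0)}(v)\q_\ell(z)$ has norm $\lesssim\ell^\alpha$ in $L^1(L^1)$, and norm
$\lesssim\ell^{\alpha-\nu}$ in $L^{r'}(L^{p'})$. Young's inequality gives
\[
\|\zeta_\ell\|\lesssim\ell^{\alpha-1}\|A_\ell\|+\ell^{\alpha-1-\nu}\|Q_\ell\|_*
\lesssim K(\ell^\theta+\ell^{\theta+\gamma_1})\lesssim K\ell^\theta .
\]
Since $\gamma_1,\theta\in(0,1)$, summing over $\ell$ proves \eqref{Omega}.

For $\ell\le R(v)$, Lemma~\ref{lem-pair} and \eqref{ctrl} give
\begin{equation}\label{pairV}
\Big|\int\psi\,b(v)\cdot V(v)\d z\Big|\lesssim\int\bar\psi\,W(v)H_\ell(v)\d z .
\end{equation}
Write $R=R(s)$ and split the time integral at $(s+t)/2$.

\paragraph{First half.}
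Let $v\le(s+t)/2$ and $v\in I_\ell(s)$, $\ell\in\D$. Then $\ell\le\ell_v\le R(v)\asymp R$. Use
\eqref{pairV} with $\bar\psi=C(1\wedge\frac\varrho\ell)\ell^{-1}\qb_\ell(\cdot-x)$. We have
\[
\qb_\ell(z-x)W(v,z)\lesssim W(s,x)\big[\q_\ell(z-x)+(\ell/R)^\alpha\q_R(y-z)\big],
\]
by Lemma~\ref{lem-ker}(c) in case (D), and trivially in case (L). By \eqref{H}, the first half
contributes at most a constant times
\[
W(s,x)\sum_{\ell\in\D,\,\ell\le R}\Big(1\wedge\frac\varrho\ell\Big)
\Big[\zeta_\ell(s,x)+K\Big(\frac\ell R\Big)^\alpha\ell^{\gamma_1}\Big]
\lesssim W(s,x)\big[\Omega_\varrho(s,x)+K\varrho R^{\gamma_1-1}\big].
\]

\paragraph{Second half.}
Let $v>(s+t)/2$, and choose $\ell\in\D$ with $\ell\le R(v)<2\ell$. Then
$\ell\le\ell_v\asymp R$. Use \eqref{pairV} with $\bar\psi=C\varrho R^{-2}\qb_R(\cdot-x)$. As before,
\[
\qb_R(z-x)W(v,z)\lesssim\frac R\ell\,W(s,x)\big[\q_\ell(y-z)+\q_R(z-x)\big].
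\]
By \eqref{H}, the second half contributes at most a constant times
$W(s,x)\frac\varrho R\sum_{\ell\le R}K\ell^{\gamma_1}\lesssim W(s,x)K\varrho R^{\gamma_1-1}$.
\hfill$\square$

\subsection{Proof of Proposition \ref{prop}}
Let $V$ be controlled and $R=R(s)$. The kernels $R^{-1}p_\alpha(v-s,\cdot-x)$ and
$\nabla p_\alpha(v-s,\cdot-x)$ are of type $(s,x,R)$. By Lemma~\ref{lem-master},
\begin{equation}\label{DV}
R^{-1}|\mathcal DV|+|\nabla\mathcal DV|\lesssim KR^{\gamma_1}W .
\end{equation}
For $m\le R$, an increment of $\nabla\mathcal DV(s)$ corresponds to the kernel
\[
\nabla p_\alpha(v-s,\cdot-x-me_j)-\nabla p_\alpha(v-s,\cdot-x).
\]
Restricted to $\ell_v\ge m$, it is of type $(s,x,m)$, by the mean value theorem. Restricted to
$\ell_v<m$, its two terms are of type $(s,x+me_j,m)$ and $(s,x,m)$. Hence
\[
\delta_m\nabla\mathcal DV(s)(x)\lesssim W(s,x)
\Big[K\frac mR+\Omega_m(s,x)+\sum_{j=1}^d\Omega_m(s,x+me_j)\Big].
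\]
With \eqref{Omega} and \eqref{DV}, this shows that $\nabla\mathcal DV$ is $C_1K$ times a
controlled field, for some $C_1\lesssim1$. By \eqref{u0}, $\nabla u_0/C_0$ is controlled, with
$\omega_m=0$, for some $C_0\lesssim1$. If $C_1K_0\le1/2$, then $2^j\nabla u_j/C_0$ is controlled
for every $j$. A countable convex combination of controlled fields is controlled, so
$\nabla u/(2C_0)$ is controlled. Finally, \eqref{HK} is \eqref{DV} applied to
$u-u_0=\mathcal D\nabla u$ in case (D).\hfill$\square$

\subsection{Proof of Lemma \ref{lem-freeze}}
On $[s-h,s+h]$ we have $R(\cdot)\asymp R(s)$ and $R(\cdot)\ge\lambda$. By \eqref{series},
\[
U=u_0(s)+\int_{s+h}^tP_{v'-s}(b\cdot\nabla u)(v')\d v',\qquad
u(v)=u_0(v)+\int_v^tP_{v'-v}(b\cdot\nabla u)(v')\d v' .
\]
By \eqref{u0}, the terms involving $u_0$ contribute at most $CW(s,z)\lambda/R(s)$. The rest of
$\nabla u(v,z)-\nabla U(z)$ is, up to sign, the integral of $b\cdot\nabla u$ against
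$\psi^1+\psi^2$, where
\begin{align*}
\psi^1_{v'}&:=\1_{\{v<v'<v+h\}}\nabla p_\alpha(v'-v,\cdot-z),\\
\psi^2_{v'}&:=\1_{\{v'\ge v+h\}}\nabla p_\alpha(v'-v,\cdot-z)
-\1_{\{v'\ge s+h\}}\nabla p_\alpha(v'-s,\cdot-z).
\end{align*}
The rest of $\lambda\nabla^2U(z')$ corresponds to
$\psi^3_{v'}:=\lambda\1_{\{v'\ge s+h\}}\nabla^2p_\alpha(v'-s,\cdot-z')$.

The kernel $\psi^1$ is of type $(v,z,\lambda)$. We check that $\psi^2$ and $\psi^3$ are of type
$(v-h,z,\lambda)$. Put $\ell^\alpha:=v'-v+h$. Both kernels vanish unless $v'\ge s+h$, and then
$\ell\ge\lambda$ and $v'-s\asymp\ell^\alpha$. This settles $\psi^3$, since $|z'-z|\le\lambda$. It
also settles $\psi^2$ for $v'<v+h$, where $\ell\asymp\lambda$. For $v'\ge v+h$, the times $v'-v$
and $v'-s$ are both comparable to $\ell^\alpha$ and differ by at most $h$.
Lemma~\ref{lem-ker}(b) with $i=1$ then provides the factor $h/\ell^\alpha\le\lambda/\ell$. Three
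applications of Lemma~\ref{lem-master} conclude the proof.\hfill$\square$

\end{document}
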